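# Causal shadows at finite separation: the quantum extremal surface of two spheres to all orders in the cross ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two spheres in the vacuum of a holographic CFT, the bulk mutual information moves the quantum extremal surface (QES) off the causal horizon. Chen and Wang computed the resulting causal shadow at order $G_N$ and at leading order in the cross ratio $\lambda$. We compute it at order $G_N$ for every $\lambda$, in every dimension, for a free bulk scalar of any mass. The local shape derivative of the mutual information is a sum over a tower of AdS$_2$ fields, each contributing an explicit density on the extremal surface times an entropic force. We obtain the force from a Fredholm determinant, without replicas, and solve the QES equation in closed form for each term. The sum converges at all separations. We extract explicit subleading corrections, prove that the shadow is strictly positive and grows as the spheres approach, and extend the method to gauge fields.

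## 1 Introduction

The entanglement wedge of a boundary region contains its causal wedge, and the gap between them is the causal shadow. For one sphere in the vacuum the gap is empty. For two spheres in the disconnected phase it is empty classically. It opens at order $G_N$, because the generalized entropy [1,2] contains the mutual information $I$ between the two bulk wedges.

Chen and Wang [3] computed this effect from the leading term of the twist-operator OPE. They found a displacement of order $G_N\lambda^{2\Delta}$, in closed form in AdS$_3$ and as a numerical integral in AdS$_4$. Chen [4] has since related the sign of the leading AdS$_3$ profile to boundary modular inequalities.

More is known about the total mutual information. Its leading term was found in [5] and its two-copy sector in [6]. Jia [7] gave an all-orders asymptotic expansion. For free massless fermions, Abate and Martinek [8] obtained an exact answer by reducing to AdS$_2$ and using Painlevé VI. These results concern undeformed spheres, whereas the QES equation needs the response of $I$ to a *local* deformation. Summing the OPE does not give access to finite $\lambda$ either, since the series diverges already for the chiral current [9].

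In this paper we find that response exactly. The proper thickness of the shadow produced by a scalar of dimension $\Delta$ is

$$
\psi(\rho)=4G_N\,\mathcal N_\Delta\sum_{N=0}^\infty F_{\Delta+N}(\ell)\sum_{k=0}^N e_{Nk}\,\Psi_{\Delta+k}(\rho)+O(G_N^2).
\tag{1.1}
$$

Here $\ell$ is the distance between the two Ryu–Takayanagi (RT) surfaces, and $\rho$ is the distance along one of them from the point closest to the other. The constants $\mathcal N_\Delta$ and $e_{Nk}$ are given in (2.6). The force $F_h=-\partial_\ell I_h$ follows from (3.7), and the profile $\Psi_b$ is (4.3). The sum converges for all $\ell>0$. The result of [3] is the small-$\lambda$ limit of the $N=0$ term.

We make the same physical assumptions as [3]: the QES prescription holds, the bulk matter is free at leading order, and graviton fluctuations are left out. Different matter fields contribute additively.

Section 2 sets up the QES equation and the AdS$_2$ tower. Section 3 computes the mutual information and its shape derivative. Section 4 solves for the shadow. Section 5 discusses positivity, the entanglement transition and spin, and section 6 concludes. The estimates that justify the limits are in appendix A.

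## 2 From two spheres to a tower of AdS$_2$ fields

### 2.1 Geometry and the QES equation

Take disjoint spheres of radii $R_1,R_2$ on a common time slice, with centers a distance $L$ apart. Set the AdS radius to one and write AdS$_{d+1}$, $d\ge2$, as

$$
ds^2=c^2\left(-\cosh^2\!\sigma\,d\tau^2+d\sigma^2\right)+d\rho^2+\sinh^2\!\rho\,d\Omega_{d-2}^2,\qquad c\equiv\cosh\rho .
\tag{2.1}
$$

This is AdS$_2$ warped over $H^{d-1}$. We denote points of $H^{d-1}$ by $y$ and its volume element by $dV$. An isometry places the bulk regions at $a_1=\{\sigma<0\}$ and $a_2=\{\sigma>\ell\}$ on the slice $\tau=0$, where

$$
\lambda\equiv\frac{4R_1R_2}{L^2-(R_1-R_2)^2}=\frac1{\cosh^2(\ell/2)} .
$$

For equal radii this is the $\lambda$ of [3]. The RT surface of $a_1$ is the copy of $H^{d-1}$ at $\sigma=0$, and it coincides with the causal horizon.

The generalized entropy is $\mathrm{Area}/4G_N+S(a_1)+S(a_2)-I$. The term $S(a_1)$ is stationary, since a nonzero normal gradient would break the boost symmetry of $a_1$.

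Displace the surface toward $a_2$ by a proper distance $\psi(y)$, so that $\delta\sigma=\psi/c$. Its area is $\int dV\,(1+c^2|\nabla(\psi/c)|^2)^{1/2}$. Define the source $J$ by $\delta I=\int dV\,J\psi$. Using $\nabla^2c=(d-1)c$, extremality at order $G_N$ becomes

$$
\mathcal L\psi=4G_NJ,\qquad \mathcal L=-\nabla^2+d-1 .
\tag{2.2}
$$

Keeping the boundary region fixed requires $\psi\to0$ at infinity. Time reflection excludes a displacement in $\tau$.

### 2.2 The tower and its densities

Let $m^2=\Delta(\Delta-d)$ with $\Delta>d/2-1$, and expand $\phi=\sum_\alpha f_\alpha(y)\varphi_\alpha(\tau,\sigma)$. The action separates if the $f_\alpha$ are orthonormal eigenfunctions of $\mathcal D=-\nabla\cdot c^2\nabla+m^2c^2$ in $L^2(H^{d-1})$.

In the Klein coordinate $v=\tanh\rho\,\hat n$ we have $dV=c^d\,d^{d-1}v$. Direct differentiation gives

$$
\mathcal D\left(c^{-\Delta}p(v)\right)=c^{-\Delta}\left[(v\cdot\partial_v+\Delta)(v\cdot\partial_v+\Delta-1)-\partial_v^2\right]p(v).
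\tag{2.3}
$$

The bracket preserves polynomials of degree at most $N$. Hence $f_\alpha=c^{-\Delta}p_\alpha(v)$, where the $p_\alpha$ are the orthonormal polynomials on the unit ball with weight $(1-v^2)^{\Delta-d/2}$. They form a complete set. (For $d=2$, such horizon wave functions were used as probes in [4].)

A polynomial of degree $N$ gives an AdS$_2$ scalar of weight $h=\Delta+N$ and squared mass $h(h-1)$. There are $\binom{N+d-2}{N}$ of them. We will need their total density,

$$
w_N(\rho)=\sum_{\deg p_\alpha=N}f_\alpha(y)^2 .
\tag{2.4}
$$

Put $\mu=\Delta-(d-1)/2$. For $\mu>0$, Xu's formula [10] expresses the degree-$N$ reproducing kernel of the normalized weight through a Gegenbauer polynomial. On the diagonal it reads

$$
\frac{2N+2\Delta-1}{2\Delta-1}\left\langle C_N^{\Delta-1/2}\!\left(1-2b/c^2\right)\right\rangle ,
$$

where $b\in[0,1]$ is averaged with probability density proportional to $[b(1-b)]^{\mu-1}$. Since $\langle b^k\rangle=(\mu)_k/(2\mu)_k$, we obtain

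$$
w_N=\mathcal N_\Delta\sum_{k=0}^Ne_{Nk}\,c^{-2\Delta-2k},
\tag{2.5}
$$

$$
\mathcal N_\Delta=\frac{\Gamma(\Delta+\frac12)}{\pi^{\frac{d-1}2}\Gamma(\Delta+1-\frac d2)},\qquad
e_{Nk}=\frac{2N+2\Delta-1}{2\Delta-1}\,\frac{(-1)^k(2\Delta-1)_{N+k}\,(\mu)_k}{(N-k)!\,k!\,(\Delta)_k\,(2\mu)_k}.
\tag{2.6}
$$

Both sides of (2.5) are analytic in $\Delta$, so it holds throughout $\Delta>d/2-1$, with removable singularities filled in. The first two densities are

$$
w_0=\mathcal N_\Delta c^{-2\Delta},\qquad w_1=(2\Delta+1)\tanh^2\!\rho\;w_0 .
$$

The Gegenbauer generating function also gives, for $|r|<1$,

$$
\sum_Nw_Nr^N=\frac{\mathcal N_\Delta}{c^{2\Delta}}\frac{1+r}{(1-r)^{2\Delta}}\,{}_2F_1\!\left(\Delta+\tfrac12,\mu;2\mu;\frac{-4r}{(1-r)^2c^2}\right).
$$

As $w_N\geq0$, it follows that for each $0<r<1$,

$$
w_N\le C_r\,r^{-N}c^{-2\Delta}.
\tag{2.7}
$$

### 2.3 Modular flow and horizon data

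Let $\mathcal H$ be the one-particle Hilbert space. The AdS$_2$ isometries act on it without mixing the labels $\alpha$. Write $L_0$ for the generator of $\tau$ translations, $K$ for the boost preserving $a_1$, and $U(\ell)$ for the isometry that shifts $\sigma$ by $\ell$ along $\tau=0$. We use three established facts.

**(i) Bisognano–Wichmann property.** The modular operator of $a_1$ is $e^{-2\pi K}$, and that of its complement is $e^{2\pi K}$.

**(ii) The identity of Buchholz, D'Antoni and Longo [11].** In a positive-energy representation of $\widetilde{SL}(2,\mathbb R)$,

$$
e^{\pi K/2}\,U(\ell)\,e^{-\pi K/2}=e^{-\ell L_0},\qquad \ell\ge0 .
\tag{2.8}
$$

Geometrically, a quarter turn in Euclidean AdS$_2$ takes the spatial translation into a Euclidean time translation.

**(iii) Null quantization [12].** Take a null line of AdS$_2$ through $\tau=\sigma=0$, with affine parameter $u$ normalized by $d\sigma/du=1$ at $u=0$. On it, each $\partial_u\varphi_\alpha$ is a canonical chiral current, whatever its mass. Thus

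$$
\mathcal H=L^2(H^{d-1})\otimes\mathcal H_{\rm chiral},
$$

and both $K$ and the null momentum $P\ge0$ act only on the second factor. The wedge bounded by the cut $u=X(y)$ has the algebra generated by $\partial_u\phi$ on $u<X(y)$. It is the image of $a_1$ under the unitary $V_X$ generated by $XP\equiv X\otimes P$, which shifts $u$ by $X(y)$. Since boosts rescale $P$,

$$
e^{\pi K/2}\,V_X^{-1}\,e^{-\pi K/2}=e^{XP}\qquad\text{for }X\le0 .
\tag{2.9}
$$

## 3 Shape dependence of the bulk mutual information at finite separation

### 3.1 The mutual information as a determinant

Consider first finitely many canonical pairs in each region, with covariance matrix $\mathsf V$ and commutator $i\Omega$. A symplectic eigenvalue $\nu\geq\frac12$ contributes the entropy

$$
(\nu+\tfrac12)\log(\nu+\tfrac12)-(\nu-\tfrac12)\log(\nu-\tfrac12)=1+\frac12\int_{-1/2}^{1/2}d\kappa\,\log(\nu^2-\kappa^2).
$$

The product of the factors $\nu^2-\kappa^2$ is $\det(\mathsf V+i\kappa\Omega)$. The matrix $\mathsf V+i\kappa\Omega$ is the Gram matrix of the positive inner product

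$$
(g,g')_\kappa=(\tfrac12+\kappa)\langle\phi(g)^\dagger\phi(g')\rangle+(\tfrac12-\kappa)\langle\phi(g')\phi(g)^\dagger\rangle
\tag{3.1}
$$

on complex test functions.

Set $\kappa=-\frac12\tanh\pi t$. Let $M_t$ be the matrix of overlaps between a $\kappa$-orthonormal basis of region 1 and one of region 2. Taking the Schur complement in the joint determinant gives

$$
I=\frac\pi4\int_{-\infty}^\infty\frac{dt}{\cosh^2\pi t}\,\mathcal I_t,\qquad \mathcal I_t=-\log\det\left(1-M_t^\dagger M_t\right).
\tag{3.2}
$$

This is a form of the free-field entropy integral of Casini and Huerta [13]. As more modes are included, $I$ increases to the Araki mutual information of the two wedge algebras, and each $\mathcal I_t$ increases to its Fredholm limit. By monotone convergence, (3.2) holds in the continuum.

We now compute $M_t$. For $g_1$ supported in the wedge of $a_1$, put $\xi_1=\phi(g_1)|0\rangle$. By (i), $\langle\phi(g_1)\phi(g_1)^\dagger\rangle=\langle\xi_1,e^{-2\pi K}\xi_1\rangle$. Therefore

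$$
\|g_1\|_\kappa^2=\left\|T_t^{-1/2}e^{-\pi K/2}\xi_1\right\|^2,\qquad T_t\equiv\frac{\cosh\pi t}{\cosh\pi(K-t)} .
\tag{3.3}
$$

For $g_2$ in the wedge of $a_2$, write $\phi(g_2)|0\rangle=U(\ell)\xi_2$. The same computation with $K\to-K$ gives

$$
\|g_2\|_\kappa^2=\left\|T_{-t}^{-1/2}e^{\pi K/2}\xi_2\right\|^2 .
\tag{3.4}
$$

The vectors inside these norms are dense in $\mathcal H$, so they identify each completed space of test functions with $\mathcal H$.

The fields in the two wedges commute. The mixed product is thus independent of $\kappa$, and equals $(g_1,g_2)_\kappa=\langle\xi_1,U(\ell)\xi_2\rangle$. Combining this with (3.3), (3.4) and (2.8), we find

$$
M_t=T_t^{1/2}\,e^{-\ell L_0}\,T_{-t}^{1/2}.
\tag{3.5}
$$

Appendix A shows that $M_t$ is Hilbert–Schmidt, that $\|M_t\|<1$, and that (3.2) is finite for all $\ell>0$.

Since $M_t$ is block diagonal in $\alpha$,

$$
I=\sum_N\binom{N+d-2}{N}\,I_{\Delta+N}(\ell),
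\tag{3.6}
$$

where $I_h$ is the mutual information of a single AdS$_2$ field.

Each block can be written out. In the eigenbasis of $L_0$, with eigenvalues $h+n$, the operator $K$ is tridiagonal. In the lowest state $\langle e^{isK}\rangle=\cosh^{-2h}(s/2)$, which corresponds to the spectral density

$$
W_h(k)=\frac{2^{2h-1}}{\pi\,\Gamma(2h)}\,|\Gamma(h+ik)|^2 .
$$

The higher states are the orthonormal (Meixner–Pollaczek) polynomials $Q_n(k)$ of this density. They have parity $(-1)^n$, which relates $T_{-t}$ to $T_t$. Hence

$$
\begin{aligned}
I_h(\ell)&=-\frac\pi4\int_{-\infty}^\infty\frac{dt}{\cosh^2\pi t}\,\log\det\left(1-\mathsf M_t^2\right),\\
(\mathsf M_t)_{nn'}&=(-1)^ne^{-(h+n)\ell}\int dk\,W_h(k)\,Q_n(k)Q_{n'}(k)\,\frac{\cosh\pi t}{\cosh\pi(k-t)} .
\end{aligned}
\tag{3.7}
$$

We need two more properties. The quantity $\mathcal I_t$ is the Shannon mutual information of a classical complex Gaussian field with covariance (3.1), so it obeys the classical entropy inequalities (compare [14]). First, it is monotone under inclusion of regions. Second, for $A\subset A'$ and $B\subset B'$ the chain rule gives

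$$
\mathcal I_t(A'\!:\!B')-\mathcal I_t(A'\!:\!B)-\mathcal I_t(A\!:\!B')+\mathcal I_t(A\!:\!B)=\mathcal I_t(A'\!:\!B'\,|\,A,B)\ge0 .
$$

Move the two edges toward each other by equal amounts. This shows that $\mathcal I_t$ is convex in $\ell$, as well as decreasing. The same holds block by block. In particular,

$$
0\le-\partial_\ell\mathcal I_t(\ell)\le\frac{\mathcal I_t(\ell_1)}{\ell-\ell_1}\qquad\text{for }0<\ell_1<\ell .
\tag{3.8}
$$

We may therefore differentiate (3.7) under the integral. We define the entropic force $F_h(\ell)=-\partial_\ell I_h(\ell)$.

### 3.2 Linear response under shape deformations

Deform $a_1$ to the null cut $u=X(y)$, with $X$ bounded. A constant cut $X=x$ is a rigid displacement. It changes the separation to $\ell_x$, where

$$
\cosh\ell_x=\cosh\ell-x\sinh\ell .
$$

The wedges stay spacelike separated if $\sup X<x_0$ for some $0<x_0<\tanh(\ell/2)$.

The unitary $V_X$ preserves the vacuum, so (3.3) is unchanged when we replace $\xi_1$ by $V_X\xi_1$. Only the mixed product changes. The factor $e^{-\ell L_0}$ in (3.5) is replaced by

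$$
E_X=e^{\pi K/2}\,V_X^{-1}U(\ell)\,e^{-\pi K/2}.
$$

The isometry $V_{x_0}^{-1}U(\ell)$ equals $U(\ell_{x_0})$ multiplied by boosts on both sides. By (2.8), $E_{x_0}$ is therefore trace class. Applying (2.9) to $X-x_0$ gives

$$
M_t[X]=T_t^{1/2}\,e^{(X-x_0)P}E_{x_0}\,T_{-t}^{1/2}.
\tag{3.9}
$$

Together with (3.2), this is the exact mutual information for a finite null deformation.

Now replace $X$ by $\epsilon X$. For small $\epsilon$ the operator $Pe^{(\epsilon X-x_0)P}$ is bounded. Thus (3.9) is differentiable in Hilbert–Schmidt norm, and $\partial_\epsilon E_{\epsilon X}|_0=XPe^{-\ell L_0}$. It follows that

$$
\partial_\epsilon\mathcal I_t\big|_0=2\,\mathrm{Re}\,\mathrm{tr}\left[(1-M_t^\dagger M_t)^{-1}M_t^\dagger\,T_t^{1/2}\,XP\,e^{-\ell L_0}\,T_{-t}^{1/2}\right].
\tag{3.10}
$$

A local deformation mixes all the AdS$_2$ fields. However, every operator in (3.10) other than $X$ is block diagonal in $\alpha$. The trace therefore sees only the diagonal elements $X_{\alpha\alpha}=\int dV\,f_\alpha^2X$.

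The coefficient of $X_{\alpha\alpha}$ does not depend on $X$. It is the response of block $\alpha$ to the rigid shift $X=1$. Since $\partial_x\ell_x|_0=-1$, that response is $-\partial_\ell\mathcal I_t^{(\alpha)}$, and

$$
\partial_\epsilon\mathcal I_t\big|_0=-\sum_\alpha X_{\alpha\alpha}\,\partial_\ell\mathcal I_t^{(\alpha)} .
$$

It remains to integrate over $t$. By monotonicity, $\mathcal I_t[\epsilon X]$ lies between its values on the constant cuts $\pm\epsilon\|X\|_\infty$. By (3.8), the difference quotient is then bounded by a constant times $\mathcal I_t(\ell/2)$. This bound is integrable in (3.2), so dominated convergence applies. The terms $-\partial_\ell\mathcal I_t^{(\alpha)}$ are nonnegative, so the sum and the integral can be exchanged. We obtain

$$
\delta I=\int dV\,X\sum_Nw_N\,F_{\Delta+N}.
$$

The other null plane gives the same result by time reflection. A spatial deformation is the average of the two null ones, with $X=\delta\sigma=\psi/c$. The source in (2.2) is therefore

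$$
\boxed{\;J(\rho)=\frac1{\cosh\rho}\sum_{N=0}^\infty w_N(\rho)\,F_{\Delta+N}(\ell)\;}
\tag{3.11}
$$

At any fixed $\ell>0$, the force $F_h$ decays exponentially in $h$ (appendix A). By (2.7), the series converges geometrically and $J\le C(\ell)\,c^{-2\Delta-1}$.

### 3.3 Long-distance expansion and checks

Expanding the logarithm in (3.2) gives

$$
I_h=\sum_{j\ge1}I_h^{(j)},\qquad I_h^{(j)}=\frac\pi{4j}\int\frac{dt}{\cosh^2\pi t}\,\mathrm{tr}_h\,(M_t^\dagger M_t)^j .
$$

This counts round trips between the wedges, like the multiple-reflection expansion of Rényi information in [15]. Its terms are positive and it converges for all $\ell>0$, unlike the power series in $\lambda$.

To evaluate $I_h^{(1)}$, insert $\operatorname{sech}\pi k=\int\frac{ds}{2\pi}\,e^{isk}\operatorname{sech}(s/2)$ for both factors $T_{\pm t}$. The $t$ integral sets the two boost parameters equal. What remains is the trace of $(e^{isK}e^{-\ell L_0})^2$, which is a character. Its argument can be read off in the $2\times2$ representation $L_0=\sigma_3/2$, $K=i\sigma_1/2$. With $Z_h(\beta)=e^{-h\beta}/(1-e^{-\beta})$,

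$$
I_h^{(1)}=\frac18\int_{-\infty}^\infty\frac{ds}{\cosh^2(s/2)}\,Z_h(2\beta),\qquad \cosh\tfrac\beta2=\cosh\tfrac s2\cosh\tfrac\ell2 .
\tag{3.12}
$$

This has the form of the two-copy sector found in [6,7].

In terms of $x=\lambda\operatorname{sech}^2(s/2)$, the character is

$$
Z_h(2\beta)=(x/4)^{2h}\,{}_2F_1(2h-\tfrac12,2h;4h-1;x).
$$

Integrate term by term and apply $-\partial_\ell=\lambda\sqrt{1-\lambda}\,\partial_\lambda$. This gives

$$
F_h=\frac{h\sqrt\pi\,\Gamma(2h+1)}{2\,\Gamma(2h+\frac32)}\Big(\frac\lambda4\Big)^{2h}\sqrt{1-\lambda}\;{}_3F_2\!\left(\begin{matrix}2h-\frac12,\;2h+1,\;2h+1\\4h-1,\;2h+\frac32\end{matrix};\lambda\right)+O\!\left((C\lambda)^{4h}\right).
\tag{3.13}
$$

The remainder is uniform in $h\ge\Delta$ (appendix A). Equations (3.11) and (3.13) thus give every term of $J$ below order $\lambda^{4\Delta}$ in closed form.

**Comparison with the leading OPE.** The leading term of (3.11) is

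$$
J\simeq\frac{\Delta\sqrt\pi\,\Gamma(2\Delta+1)}{2\,\Gamma(2\Delta+\frac32)}\Big(\frac\lambda4\Big)^{2\Delta}\frac{\mathcal N_\Delta}{c^{2\Delta+1}}=\frac{N_{d,\Delta}}{(2c)^{2\Delta+1}} .
$$

By the duplication formula, $N_{d,\Delta}$ is exactly the coefficient found in [3]. In their Rindler frame $2c=(1+z^2+\vec x^{\,2})/z$, and the coordinate displacement is $\eta=z\psi$. So

$$
\frac{\delta I}{\delta\eta}=N_{d,\Delta}\,z^{2\Delta-d+1}\,(1+z^2+\vec x^{\,2})^{-2\Delta-1}.
$$

This power of $z$ is the one used in the AdS$_3$ and AdS$_4$ profiles of [3]. The general formula displayed there has one power fewer.

**A check beyond one round trip.** The $h=1$ field is equivalent to the chiral current, for which [16]

$$
I_1=-\frac16\log(1-\lambda)-\frac{i\pi}2\int_0^\infty\frac{s\,ds}{\sinh^2\pi s}\log\frac{{}_2F_1(1+is,-is;1;\lambda)}{{}_2F_1(1-is,is;1;\lambda)} .
$$

Its expansion is $\frac{\lambda^2}{60}+\frac{\lambda^3}{70}+\frac{11\lambda^4}{840}+\cdots$. On our side, (3.12) gives $I_1^{(1)}=\frac{\lambda^2}{60}+\frac{\lambda^3}{70}+\frac{\lambda^4}{84}+\cdots$. In the lowest state $\langle T_t\rangle=2t^2+\frac12$, so

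$$
I_1^{(2)}\simeq\frac\pi8\Big(\frac\lambda4\Big)^4\int dt\,\frac{(2t^2+\frac12)^4}{\cosh^2\pi t}=\frac{\lambda^4}{840}.
$$

The two contributions add up to the known series.

## 4 The causal shadow at finite separation

### 4.1 Solving the QES equation

The source depends only on $\rho$, and $c$ is a zero mode of $\mathcal L$. Reduction of order gives the unique regular, decaying solution of (2.2):

$$
\psi(\rho)=4G_N\cosh\rho\int_\rho^\infty\frac{d\rho'}{\cosh^2\!\rho'\,\sinh^{d-2}\!\rho'}\int_0^{\rho'}d\rho''\,\sinh^{d-2}\!\rho''\cosh\rho''\,J(\rho'').
\tag{4.1}
$$

By (2.5), it suffices to solve $\mathcal L\Psi_b=c^{-2b-1}$ for $b>d/2-1$. We use

$$
\mathcal L\,c^{-p}=(p+1)\left[(d-1-p)\,c^{-p}+p\,c^{-p-2}\right].
\tag{4.2}
$$

This is a two-term recursion for a series in $c^{-2}$. Starting at $p=2b+1$ produces a particular solution, and starting at $p=d-1$ produces the decaying homogeneous solution. The coefficient of the latter is fixed by the large-$\rho$ limit of (4.1), where the inner integral becomes $\frac12B(\frac{d-1}2,b+1-\frac d2)$. Hence

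$$
\Psi_b=\frac{B(\frac{d-1}2,\,b+1-\frac d2)}{2d\;c^{d-1}}\,{}_2F_1\!\left(\tfrac{d-1}2,\tfrac d2;\tfrac d2+1;\tfrac1{c^2}\right)-\frac{{}_3F_2\!\left(1,b+\frac12,b+1;\,b+2,b+2-\frac d2;\,\frac1{c^2}\right)}{(2b+2)(2b+2-d)\,c^{2b+1}} .
\tag{4.3}
$$

The value at $\rho=0$ is understood as a limit, which exists by (4.1).

Substituting (2.5) and (3.11) into (4.1) proves (1.1). The sum over $N$ may be taken outside the integrals because the kernel and every $w_NF_{\Delta+N}$ are nonnegative.

### 4.2 Explicit results in AdS$_3$, AdS$_4$ and AdS$_5$

Equation (4.2) also gives

$$
\Psi_{b+1}=\frac{2b+2-d}{2b+1}\,\Psi_b+\frac{c^{-2b-1}}{(2b+1)(2b+2)},\qquad \Psi_{d/2}=\frac{c^{1-d}}{d(d-1)} .
\tag{4.4}
$$

When $\Delta-d/2$ is a nonnegative integer, every term of (1.1) is therefore a polynomial in $\operatorname{sech}\rho$. For $d=3$ and $b=1$, the integral (4.1) reduces to $c\int_c^\infty dx/[x^3(x+1)]$, so

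$$
\Psi_1=c\log\Big(1+\frac1c\Big)-1+\frac1{2c}\qquad(d=3).
\tag{4.5}
$$

All integer $\Delta$ in AdS$_4$ then have elementary profiles at each level.

For general $\Delta>1/2$, the first correction to [3] multiplies the profile by

$$
1+\frac{8\Delta^2+4\Delta-1}{2(4\Delta+3)}\,\lambda .
$$

The shape first changes at relative order $\lambda^2$, through $w_1$.

For $\Delta=2$, the case plotted in [3], we find

$$
\psi=\frac{4G_N\,\mathcal N_2\,\lambda^4}{315}\left[\Big(1+\frac{39}{22}\lambda+\frac{237}{104}\lambda^2\Big)\Psi_2+\frac{225}{572}\lambda^2\,(\Psi_2-\Psi_3)+O(\lambda^3)\right].
\tag{4.6}
$$

Here $\Psi_3$ follows from (4.4), and the remaining data are:

| Bulk | $\mathcal N_2$ | $\Psi_2$ |
|---|---|---|
| AdS$_3$ | $\dfrac34$ | $\dfrac1{3c}+\dfrac1{12c^3}$ |
| AdS$_4$ | $\dfrac3{2\pi}$ | $\dfrac c3\log\Big(1+\dfrac1c\Big)-\dfrac13+\dfrac1{6c}+\dfrac1{12c^3}$ |
| AdS$_5$ | $\dfrac3{4\pi}$ | $\dfrac1{12c^3}$ |

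The leading AdS$_4$ term is the closed form of the integral evaluated numerically in [3].

## 5 Aspects of the exact shadow: positivity, the transition and spin

### 5.1 Positivity and nesting

Each $I_h$ is positive and convex, and tends to zero as $\ell\to\infty$. So $F_h$ is strictly positive and nonincreasing in $\ell$. We also have $w_N\ge0$ and $w_0>0$, and the kernel in (4.1) is positive. Therefore $\psi(\rho)>0$ at every point and every separation, and $\psi(\rho)$ grows pointwise as $\ell$ decreases.

The tail of the shadow measures the total entropic force. From (3.6) and (3.11), $\int dV\,cJ=-\partial_\ell I$. Equation (4.1) then gives

$$
\psi\;\to\;\frac{4G_N\,(-\partial_\ell I)}{d\,\mathrm{Vol}(S^{d-2})}\,c^{1-d}\qquad(\rho\to\infty).
$$

### 5.2 The entanglement transition

In [3] the QES was observed to tilt toward the other sphere, and it was asked whether this anticipates the transition to a connected wedge. The exact profile is symmetric about the foot of the geodesic joining the two RT surfaces. In Poincaré coordinates that point lies on the side facing the other sphere, which produces a tilt for purely geometric reasons.

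Moreover, (1.1) is finite and continuous for all $\ell>0$. At order $G_N$ the disconnected extremal surface continues through the transition without any divergence or jump.

In AdS$_3$, formula (1.1) also determines the QES in the connected phase $\lambda>1/2$. By purity, the QES there is that of the two complementary intervals, whose cross ratio is $1-\lambda$. The two geodesics move into the connected wedge by (1.1) evaluated at $1-\lambda$.

### 5.3 Fields with spin

Sections 3.1 and 3.2 used only the properties (i)–(iii) and the block structure. They apply to any free boson whose horizon data are chiral currents with a polarization index, such as the Maxwell field [12]. The $f_\alpha$ become vector valued, and $w_N=\sum|f_\alpha|^2$ at level $N$. The forces $F_h$ are unchanged. The sum in (3.11) converges in $L^1$, because $\int dV\,w_N$ is the degeneracy of the level.

The lowest density can be found from the boundary two-point function. The null plane is a Poincaré horizon, and boundary translations shift $u$ in proportion to $(1,v)$. A particle of boundary momentum $p$ thus crosses it at $y=p/|p|$, as in conformal collider physics [17].

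The lowest states are $e^{-p^0}\mathcal O_a(0)|0\rangle$. Suppose $\mathcal O_a$ has spectral density $|p|^{2\Delta-d}\,\Pi_{ab}(y)$. Integrating over $|p|$, the distribution of $y$ in the state $a$ is proportional to $c^{-2\Delta}\Pi_{aa}(y)$. For a scalar this reproduces $w_0$.

For a conserved current in $d\ge3$, we have $\Delta=d-1$ and $\Pi_{\mu\nu}=\eta_{\mu\nu}+y_\mu y_\nu$. The $d$ states are orthogonal by rotational symmetry. Normalizing each and summing gives

$$
w_0=\frac{d-2}{d-1}\,\mathcal N_{d-1}\,\frac{2c^2+d-3}{c^{2d-2}} .
$$

The lowest level of the Maxwell field therefore contributes

$$
\psi=4G_N\,\frac{d-2}{d-1}\,\mathcal N_{d-1}\,F_{d-1}(\ell)\left[2\Psi_{d-2}+(d-3)\Psi_{d-1}\right].
\tag{5.1}
$$

Higher levels are suppressed by $\lambda^2$. In AdS$_4$ the leading result is $\psi\simeq\frac{2G_N\lambda^4}{105\pi}\Psi_1$, with $\Psi_1$ given by (4.5).

## 6 Summary and outlook

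We have removed the long-distance approximation from the causal shadow of two spheres. The main step is the local formula (3.11), which separates the dependence on position from the dependence on separation. The position dependence is explicit, and the separation enters through the convergent determinant (3.7).

The result is exact in $\lambda$ but only first order in $G_N$. At the next order, bulk interactions couple the AdS$_2$ fields and the argument of section 3.2 no longer applies. We have not treated gravitons, whose entropy needs a gauge-invariant definition of the region, or fermions. For fermions, the Painlevé solution of [8] should play the role of (3.7).

## A Estimates

We work in one block of weight $h\ge\Delta$ and put $q=e^{-\ell}$. The symbol $\|\cdot\|_2$ denotes the Hilbert–Schmidt norm. Constants $C$ may change from line to line but do not depend on $h$ or $t$.

**Operator norm.** From (3.1),

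$$
(1-2|\kappa|)\|g\|_0^2\le\|g\|_\kappa^2\le(1+2|\kappa|)\|g\|_0^2 .
$$

The ratio of the two prefactors is $e^{-2\pi|t|}$. Also,

$$
1-\|M_t\|=\inf_{g_1,g_2}\frac{\|g_1+g_2\|_\kappa^2}{\|g_1\|_\kappa^2+\|g_2\|_\kappa^2}.
$$

Since $T_0\le1$, we have $\|M_0\|\le q^h$. It follows that

$$
1-\|M_t\|\ge e^{-2\pi|t|}(1-q^h).
$$

Apply $-\log(1-x)\le x\,[1-\log(1-x)]$ to each eigenvalue of $M_t^\dagger M_t$. This gives

$$
\mathcal I_t\le\|M_t\|_2^2\left[1+2\pi|t|-\log(1-q^h)\right].
\tag{A.1}
$$

**Hilbert–Schmidt norm.** The $2\times2$ representation gives

$$
\mathrm{tr}_h\left(e^{isK}e^{-\ell L_0}e^{-isK}e^{-\ell L_0}\right)=Z_h(2\beta),\qquad \sinh\tfrac\beta2=\cosh\tfrac s2\sinh\tfrac\ell2 .
$$

The left side is the Fourier transform of a positive measure. The right side is analytic near the imaginary segment $|s|<\pi$. The identity therefore continues to $s=\mp2\pi i/3$.

For $t\ge0$, use $\operatorname{sech}\pi(K\mp t)\le2e^{\frac{2\pi}3(\pm K-t)}$. For $t<0$, reverse the signs of $K$ and $t$. We get

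$$
\|M_t\|_2^2\le4\,e^{2\pi|t|/3}\,Z_h(2\beta_*),\qquad \sinh\tfrac{\beta_*}2=\tfrac12\sinh\tfrac\ell2 .
\tag{A.2}
$$

Equations (A.1) and (A.2) make (3.2) finite, with $I_h\le C(\ell)\,e^{-2h\beta_*}$. By (3.8), $F_h\le\frac2\ell I_h(\ell/2)$. Both quantities decay exponentially in $h$, while the degeneracies grow only polynomially.

**The remainder in (3.13).** Fix $\ell_0$ with $\cosh\ell_0>2$. The same continuation, applied to $\mathrm{tr}_h(e^{isK}e^{-2\ell_0L_0})$, shows that $e^{\pm\pi K/3}e^{-\ell_0L_0}$ is bounded uniformly in $h$.

Split off a factor $e^{-\ell_0L_0}$ on each side of $e^{-\ell L_0}$ and repeat the argument for (A.2). For large $\ell$, both $\|M_t\|_2^2$ and $\|\partial_\ell M_t\|_2^2$, evaluated at $\ell$ or at $\ell-1$, are bounded by

$$
x=C\,e^{2\pi|t|/3}\,(Cq)^{2h}.
$$

Let $R_t=\partial_\ell\left(\mathcal I_t-\|M_t\|_2^2\right)$. If $x\le\frac12$, differentiating the determinant gives $|R_t|\le4x^2$. If $x>\frac12$, we use (3.8) with $\ell_1=\ell-1$ together with (A.1), which gives

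$$
|R_t|\le Cx\,(1+|t|)\le2Cx^2(1+|t|).
$$

In both cases $|R_t|\le C(1+|t|)\,e^{4\pi|t|/3}(Cq)^{4h}$. This is integrable against $\cosh^{-2}\pi t$. Since $q\le\lambda$, the remainder in (3.13) follows.
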